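\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\tp}{^{\rm T}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{center}
{\Large\bf Carter's model for relativistic multifluids:\\
well-posedness and the limits of relative flow}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study Carter's model for $N$ interpenetrating relativistic fluids and superfluids with a general equation of state. We prove that the nonlinear equations, coupled to Einstein's equations, are locally well-posed in Sobolev spaces under two pointwise conditions: the sound waves are of definite type, and no entrained rotational constituent resonates with them. The relative velocities need not be small. Both conditions are sharp. If one of them fails at some state, then after an arbitrarily small change of the equation of state, generic data passing through that state admit no solution. For $N\le3$ the conditions reduce to Landau's criterion in a moving frame and to subsonic relative flow. For two constituents we find the thresholds explicitly, and show that entrainment can destroy well-posedness strictly before the two-stream instability sets in.
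\end{abstract}

\section{Introduction}
This paper deals with $N$ fluids that fill the same region of a four-dimensional spacetime and flow through one another. Let $g$ be the metric, of signature $(-,+,+,+)$, and label the constituents by $X,Y\in\{1,\dots,N\}$. Each constituent has a current $n_X$, which is a vector field, and a momentum $\mu^X$, which is a one-form. In the theory of B.~Carter~\cite{Carter} they are related by $n_X=-\partial\Psi/\partial\mu^X$, where $\Psi$ is the generalized pressure. Without dissipation the equations of motion are
\[
\nabla_\alpha n_X^\alpha=0,\qquad \iota_{n_X}{\rm d}\mu^X=0,
\]
and a superfluid constituent obeys the stronger equation ${\rm d}\mu^X=0$. In general $n_X$ is not parallel to $\mu^X$, an effect called entrainment. This model is the standard description of superfluid neutron stars. It also contains the relativistic form of Landau's two-fluid theory and Carter's theory of heat conduction; see N.~Andersson and G.~L.~Comer~\cite{AC}.

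The question of when its initial value problem is reliable was taken up by L.~Gavassino~\cite{G1,G2}. He showed that the equations linearized about a thermodynamically stable comoving equilibrium are causal and symmetric hyperbolic. With relative flow, L.~Samuelsson, C.~S.~Lopez-Monsalvo, N.~Andersson, and G.~L.~Comer~\cite{SLAC} found a two-stream instability. A.~Haber, A.~Schmitt, and S.~Stetina~\cite{HSS} observed in a model of two superfluids that it occurs only beyond Landau's critical velocity. In the Newtonian setting, G.~Boillat and A.~Muracchini~\cite{BM} put Landau's equations in symmetric form, and S.~L.~Gavrilyuk, H.~Gouin, and Yu.~V.~Perepechko~\cite{GGP} proved hyperbolicity of a class of two-fluid flows at small relative velocity. The closest nonlinear result is due to Y.~Feng, E.~R.~Most, and L.~Gavassino~\cite{FMG}, who give necessary and sufficient conditions for causality and strong hyperbolicity of a related system, with two currents and a dynamical array of vortex lines. We know of no existence theorem for Carter's nonlinear equations with several entrained rotational constituents, even near equilibrium.

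We prove such a theorem for every $N$ and determine its range of validity. There are two obstacles. First, the energy of a sound wave has no sign once the relative flow is large. Second, each constituent transports its own vorticity, at a speed that crosses the speeds of the other constituents and may cross a sound speed. Thus the characteristics have variable multiplicity. We construct a symmetrizer that is smooth across all the harmless crossings, and prove that the remaining ones lead to nonexistence.

The two obstacles give different thresholds. Consider two weakly coupled fluids with sound speeds $c_1,c_2$ and relative speed $w$. If both are superfluids, or if there is no entrainment, the problem is well-posed for
\begin{equation}\label{cstar}
w<c_*:=\frac{c_1+c_2}{1+c_1c_2},
\end{equation}
the two-stream threshold. If the first fluid may carry vorticity, an arbitrarily weak entrainment makes the problem ill-posed for $c_2<w<c_*$. In a weak magnetic field this takes the form of a Hadamard instability, with growth rate at least of order $|k|^{1/3}$. For numerical evidence of instabilities of inertial modes in entrained two-fluid stars, see R.~Prix, G.~L.~Comer, and N.~Andersson~\cite{PCA}.

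Several tools come from earlier work. Roots of definite type belong to Krein's theory~\cite{GLR}. Measuring the energy in a frame that moves at an intermediate velocity, so that it stays positive up to the sharp threshold, is a device used by V.~Duch\^ene and T.~Iguchi~\cite{DI} for interfacial waves; here that velocity depends on the wave vector. The auxiliary fields attached to superfluids are a form of the curl cleaning of M.~Dumbser, F.~Fambri, E.~Gaburro, and A.~Reinarz~\cite{DFGR}. Our topological argument adapts one of P.~D.~Lax~\cite{Lax82}. The nonexistence proof follows the tradition of Lax~\cite{Lax57} and G.~Strang~\cite{Strang}.

The paper is arranged as follows. Section~\ref{s:main} formulates the equations and states the main theorems. Section~\ref{s:disp} computes the dispersion relation, and Section~\ref{s:stab} compares our stability condition with Landau's criterion. The symmetrizer is built in Section~\ref{s:sym}. In Section~\ref{s:const} we construct the solution and discuss causality. Section~\ref{s:sharp} proves sharpness, and Section~\ref{s:two} treats two constituents.

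\medskip\noindent
{\bf Notation}. \ We write $\langle\xi,\pi\rangle=g^{\alpha\beta}\xi_\alpha\pi_\beta$ for covectors. A dot denotes the Euclidean product or the contraction of a vector with a covector. The covectors annihilating a vector $n$ form the space $n^\perp$. Spatial covectors, those with vanishing time component, are identified with elements of $\R^3$. The standard basis of $\R^N$ is $e_1,\dots,e_N$, and $\phi\odot z=\phi z\tp+z\phi\tp$. Inequalities between symmetric matrices are meant for quadratic forms. We put $H^s=H^s(\T^3)$ and $\langle D\rangle=(1-\Delta)^{1/2}$.

\section{Multifluid equations and well-posedness}\label{s:main}
We work on $[0,T]\times\T^3$ and put $\tau={\rm d}t$. The equation of state is a smooth function $\Psi$ of the symmetric matrix $m=(\langle\mu^X,\mu^Y\rangle)$, defined on an open set. Define the symmetric matrix $K$ by ${\rm d}\Psi=-\frac12\sum K_{XY}{\rm d}m^{XY}$. The currents and the stress-energy tensor are
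\[
n_X^\alpha=\sum_YK_{XY}g^{\alpha\beta}\mu^Y_\beta,\qquad
T_{\alpha\beta}=\Psi g_{\alpha\beta}+\sum_{X,Y}K_{XY}\mu^X_\alpha\mu^Y_\beta .
\]
Each constituent is declared either \emph{normal} or \emph{superfluid}. The multifluid equations are
\begin{equation}\label{fluid}
\begin{cases}
\nabla_\alpha n_X^\alpha=\Gamma_X&\text{for all }X,\\
\iota_{n_X}{\rm d}\mu^X=f^X&\text{for normal }X,\\
{\rm d}\mu^X=0&\text{for superfluid }X,
\end{cases}
\end{equation}
and they are coupled to
\begin{equation}\label{einstein}
{\rm Ric}(g)_{\alpha\beta}-\tfrac12R(g)g_{\alpha\beta}=T_{\alpha\beta}.
\end{equation}
The reaction rates $\Gamma_X$ and the resistive forces $f^X$ are smooth functions of $(g,\mu)$, with $n_X\cdot f^X=0$ and with $f^X=0$ for superfluids. Solutions of \eqref{fluid} satisfy $\nabla^\alpha T_{\alpha\beta}=\sum_X(\Gamma_X\mu^X_\beta+f^X_\beta)$. Whenever \eqref{einstein} is imposed, we assume that the sources are covariant and that this sum vanishes identically.

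A \emph{state} is a pointwise value of $(g,\mu)$. For covectors $\xi,\pi$, let $G(\xi,\pi)$ be the $N\times N$ matrix with entries $G^{\alpha\beta}_{XY}\xi_\alpha\pi_\beta$, where
\[
G^{\alpha\beta}_{XY}=\frac{\partial^2\Psi}{\partial\mu^X_\alpha\partial\mu^Y_\beta}
=-\frac{\partial n_X^\alpha}{\partial\mu^Y_\beta}.
\]
Put $z(\xi)=(\langle\xi,\mu^Y\rangle)_Y\in\R^N$. Then $n_X\cdot\xi=(Kz(\xi))_X$, and the chain rule gives
\begin{equation}\label{hess}
\phi\cdot G(\xi,\pi)\phi'=-\langle\xi,\pi\rangle\,\phi\cdot K\phi'
+\Psi''\bigl(\phi\odot z(\xi),\,\phi'\odot z(\pi)\bigr).
\end{equation}
Sound waves are governed by the symmetric matrices
\[
A(\xi)=G(\xi,\xi),\qquad P(\lambda,k)=A(k-\lambda\tau)\quad(k\in\R^3\setminus\{0\}).
\]
A state is \emph{admissible} if $\tau$ and all the $n_X$ are timelike, $n_X\cdot\tau>0$, $K$ is invertible, and the susceptibility matrix $A(\tau)$ is positive definite. Our first condition is the following.
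\begin{itemize}
\item[(D)] For every $k\ne0$, each root $\lambda$ of $\det P(\lambda,k)$ is real, and the quadratic form $\partial_\lambda P(\lambda,k)$ is definite on $\ker P(\lambda,k)$.
\end{itemize}
The constituent $X$ is \emph{resonant} if $\det A(\xi)=0$ for some nonzero $\xi\in n_X^\perp$. It is \emph{unentrained} if $\Psi$ does not depend on the variables $m^{XY}$ with $Y\ne X$. We call an admissible state \emph{stable} if (D) holds and every normal constituent is nonresonant or unentrained.

The initial data are a Riemannian metric $h$, a symmetric tensor $\Theta$, and momenta $\mu_{(0)}$. At $t=0$ we require
\begin{equation}\label{data}
g=-{\rm d}t^2+h,\qquad \partial_tg_{ij}=2\Theta_{ij},\qquad \mu=\mu_{(0)}.
\end{equation}
With $p^X$ denoting the spatial part of $\mu^X$, the data have to satisfy the constraints
\begin{gather}
R(h)-|\Theta|_h^2+(\tr_h\Theta)^2=2T_{00},\qquad
({\rm div}_h\Theta)_i-\partial_i\tr_h\Theta=T_{0i},\label{con1}\\
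\curl p^X=0\quad\text{for superfluid }X.\label{con2}
\end{gather}

\begin{theorem}\label{t:wp}
Let $s>5/2$ and $M_0>0$, and let $\mathcal K$ be a compact set of stable states. There are $T,C>0$ with the following property. Suppose that the data satisfy \eqref{con1}--\eqref{con2} and
\[
\|h\|_{H^{s+1}}+\|(\Theta,\mu_{(0)})\|_{H^s}\le M_0,\qquad
(-{\rm d}t^2+h(x),\mu_{(0)}(x))\in\mathcal K\quad\text{for all }x.
\]
Then \eqref{fluid}, \eqref{einstein}, \eqref{data} has a unique solution in wave coordinates with
\[
g\in C([0,T];H^{s+1})\cap C^1([0,T];H^s),\qquad
\mu\in C([0,T];H^s)\cap C^1([0,T];H^{s-1}),
\]
and these norms are at most $C$. The solution is smooth if the data are smooth. The map from $(h,\Theta,\mu_{(0)})$ to $(g,\partial_tg,\mu)(t)$ is Lipschitz continuous for the norm of $H^1\times L^2\times L^2$.
\end{theorem}

The same proof applies to \eqref{fluid} alone on a given smooth spacetime. The conditions have a familiar meaning. We say that \emph{Landau's criterion} holds if, for every direction, the sound waves have positive energy in some moving frame, that is,
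\begin{itemize}
\item[(L)] for every $k\neq0$ there is $c\in\R$ such that $P(c,k)<0$.
\end{itemize}
The constituent $X$ is \emph{subsonic} if $A(\xi)<0$ for all nonzero $\xi\in n_X^\perp$. Clearly (L) holds as soon as one constituent is subsonic.

\begin{theorem}\label{t:landau}
At an admissible state, {\rm(L)} implies {\rm(D)}. If $N\le3$, the two conditions are equivalent. Under {\rm(L)}, a constituent is nonresonant if and only if it is subsonic.
\end{theorem}

\begin{remark}
At a comoving state, \eqref{hess} gives $A(k)=-|k|^2K$ in the rest frame. If $A(\tau)>0$ and $K>0$, which are the rest frame stability conditions of~\cite{G1}, all constituents are therefore subsonic. So Theorem~\ref{t:wp} covers a neighborhood of every such equilibrium.
\end{remark}

We turn to the converse. An admissible state is \emph{defective} if the source-free equations \eqref{fluid}, linearized at this constant state, have a solution ${\rm e}^{{\rm i}k\cdot x}W(t)$ with $k\in\R^3$ that is unbounded as $t\to+\infty$.

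\begin{theorem}\label{t:ill}
Let $(\bar g,\bar\mu)$ be defective, $s>5/2$, and $x_0\in\T^3$. Let $\mathcal D$ be the affine space of all $\mu_{(0)}\in H^s$ satisfying \eqref{con2} and $\mu_{(0)}(x_0)=\bar\mu$. For every $\mu_{(0)}$ in a dense $G_\delta$ subset of $\mathcal D$, there are no $T>0$ and no pair $(g,\mu)$ such that
\[
g,\partial g,\mu\in L^\infty(0,T;H^s),\qquad g(0,x_0)=\bar g,\qquad \mu|_{t=0}=\mu_{(0)},
\]
$(g,\mu)$ stays in a compact set of admissible states, and \eqref{fluid} holds.
\end{theorem}

\begin{theorem}\label{t:sharp}
Suppose that at an admissible state, with $m=\bar m$, either {\rm(D)} fails or some normal constituent is resonant. Then there are arbitrarily small quadratic forms $q$ such that the state is defective for the equation of state $\Psi(m)+q(m-\bar m)$.
\end{theorem}

Condition (D) and nonresonance persist under $C^2$-small changes of $\Psi$. Hence they describe exactly the states at which well-posedness survives such changes. For $N=2$, Theorem~\ref{t:two} gives a converse without any change of $\Psi$.

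\begin{remark}
In Theorem~\ref{t:ill} the metric is arbitrary, so coupling to gravity cannot restore existence. We do not discuss solving \eqref{con1} for those data. Vacuum boundaries, and forces that contain derivatives of $\mu$ such as the vortex forces of~\cite{FMG}, are outside the scope of this paper.
\end{remark}

\section{Linear dispersion relation}\label{s:disp}
Put $v_X^j=n_X^j/n_X^0$ and fix $\sigma\ge0$. We attach to each superfluid an auxiliary field $\psi^X$ with values in $\R^3$, and consider
\begin{equation}\label{ext}
\begin{cases}
\sum_YG_{XY}^{\alpha\beta}\partial_\alpha\mu^Y_\beta=R_X(g,\partial g,\mu)&\text{for all }X,\\[.5ex]
\partial_tp^X_i-\partial_i\mu^X_0+v_X^j(\partial_jp^X_i-\partial_ip^X_j)=f^X_i/n_X^0&\text{for normal }X,\\[.5ex]
\partial_tp^X-\nabla\mu_0^X+\sigma\curl\psi^X=0,\quad
\partial_t\psi^X=\sigma\curl p^X&\text{for superfluid }X.
\end{cases}
\end{equation}
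The first line is the continuity equation, expanded by the chain rule. The second is the spatial part of $\iota_{n_X}{\rm d}\mu^X=f^X$. It implies the time component, because both sides annihilate $n_X$. The operators $\nabla$ and $\curl$ in the third line are the Euclidean ones.

Every solution of \eqref{fluid} solves \eqref{ext} with $\psi=0$. Conversely, suppose that a solution of \eqref{ext} satisfies $\psi=0$ and \eqref{con2} at $t=0$. Then $\partial_t^2\psi^X+\sigma^2\curl\curl\psi^X=0$ with zero Cauchy data, so every Fourier coefficient of $\psi^X$ vanishes. It follows that $\curl p^X=0$ for all time, and \eqref{fluid} holds.

Since $A(\tau)$ is invertible, we can solve \eqref{ext} for the time derivatives of $U=(\mu,\psi)$:
\begin{equation}\label{sys}
\partial_tU+\sum_{j=1}^3\sA^j(g,\mu)\partial_jU=F(g,\partial g,\mu).
\end{equation}
Let $\sA(k)=\sum\sA^jk_j$ and $\xi=k-\lambda\tau$. A vector $\dot U=(\dot\mu,\dot\psi)$ satisfies $\sA(k)\dot U=\lambda\dot U$ if and only if
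\begin{equation}\label{eig}
\begin{cases}
\sum_YG(\xi,\dot\mu^Y)e_Y=0,\\
(n_X\cdot\xi)\dot\mu^X=(n_X\cdot\dot\mu^X)\xi&\text{for normal }X,\\
\lambda\dot p^X+k\dot\mu^X_0=\sigma k\times\dot\psi^X,\quad
\lambda\dot\psi^X=-\sigma k\times\dot p^X&\text{for superfluid }X.
\end{cases}
\end{equation}
The last two lines hold for any constituent with $\dot\mu^X$ parallel to $\xi$ and $\dot\psi^X=0$.

Two subspaces are invariant under $\sA(k)$. The larger one, $E_1(k)$, is defined by $\dot\psi=0$ and $k\times\dot p^X=0$ for superfluid $X$. The plane waves of the linearized equations \eqref{fluid} are ${\rm e}^{{\rm i}k\cdot x}{\rm e}^{-{\rm i}t\sA(k)}W$ with $W\in E_1(k)\otimes\mathbf C$. Non-real eigenvalues come in conjugate pairs. So a state is defective if and only if, for some $k$, the restriction of $\sA(k)$ to $E_1(k)$ is not diagonalizable over $\R$.

The smaller one is the acoustic subspace
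\[
E_0(k)=\{\dot\mu^Y=a_Yk-b_Y\tau,\ \dot\psi=0\;;\ a,b\in\R^N\}.
\]
Write $P(\lambda,k)=\lambda^2M-\lambda B+C$, where $M=A(\tau)$, $B=G(\tau,k)+G(k,\tau)$, and $C=A(k)$. By \eqref{ext}, the restriction $\sA_0$ of $\sA(k)$ to $E_0(k)$ acts on $(a,b)$ as follows:
\begin{equation}\label{J}
\sA_0=\begin{pmatrix}0&I\\-M^{-1}C&M^{-1}B\end{pmatrix},\qquad
J\sA_0=\begin{pmatrix}-C&0\\0&M\end{pmatrix},\qquad
J:=\begin{pmatrix}-B&M\\M&0\end{pmatrix}.
\end{equation}
Thus $\sA_0$ is symmetric for the nondegenerate form $J$, and its distinct real eigenspaces are $J$-orthogonal. Its eigenvectors are $(r,\lambda r)$ with $P(\lambda,k)r=0$, and
\begin{equation}\label{type}
(r,\lambda r)\cdot J(r,\lambda r)=r\cdot\partial_\lambda P(\lambda,k)r .
\end{equation}

\begin{lemma}\label{l:def}
An admissible state is defective in each of the following cases.
\begin{itemize}
\item[\rm(i)] For some $k$, the polynomial $\det P(\cdot,k)$ has a non-real root.
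\item[\rm(ii)] For some $k$ and real $\lambda$, $\ker P(\lambda,k)=\R r\ne0$ and $r\cdot\partial_\lambda P(\lambda,k)r=0$.
\item[\rm(iii)] For some normal $X$ there are $\xi,\pi\in n_X^\perp$ and $r\in\ker A(\xi)$ with $r\cdot G(\xi,\pi)e_X\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
Case (i) is immediate. If $\sA_0$ is diagonalizable over $\R$, then $J$ is nondegenerate on each eigenspace. By \eqref{type}, this excludes (ii).

In case (iii), a nonzero element of $n_X^\perp$ has a nonzero spatial part, so $\xi=k-\lambda\tau$ with $k\ne0$ and $\lambda=v_X\cdot k$. Let $W\in E_1(k)$ be given by $\dot\mu^Y=\delta^Y_X\pi$. Since $n_X\cdot\pi=0$, the last two lines of \eqref{ext} show that the momenta of $(\sA(k)-\lambda)W$ have no spatial part. Hence this vector lies in $E_0(k)$.

Suppose that $\sA(k)$ were diagonalizable on $E_1(k)$. Then there would be $W_0=(a,b)\in E_0(k)$ with $(\sA(k)-\lambda)(W+W_0)=0$. The spatial parts give $b=\lambda a$, so $W_0$ has momenta $a_Y\xi$. The first line of \eqref{eig} then reads $A(\xi)a+G(\xi,\pi)e_X=0$. Multiplying by $r$ gives a contradiction.
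\end{proof}

\section{Stability condition}\label{s:stab}
\begin{lemma}\label{l:poly}
At an admissible state, {\rm(D)} holds for a given $k$ if and only if $J\wp(\sA_0)>0$ for some real polynomial $\wp$.
\end{lemma}

\begin{proof}
For every real polynomial $\wp$, both $S_0=J\wp(\sA_0)$ and $S_0\sA_0$ are symmetric. If $S_0>0$, the eigenvalues of $\sA_0$ are therefore real. On an eigenspace we have $S_0=\wp(\lambda)J$, so $J$ is definite there. By \eqref{type} this is (D).

Conversely, assume (D). A Jordan chain $(\sA_0-\lambda)W'=W$, with $W$ an eigenvector, would give $W\cdot JW=0$. Hence $\sA_0$ is diagonalizable. Choose $\wp$ so that, at each eigenvalue, it equals the sign of $J$ on the eigenspace. The eigenspaces are $J$-orthogonal, and so $J\wp(\sA_0)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:landau}]
By \eqref{J}, for every $c\in\R$,
\begin{equation}\label{energy}
(a,b)\cdot J(\sA_0-c)(a,b)=(b-ca)\cdot M(b-ca)-a\cdot P(c,k)a .
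\end{equation}
This is the energy of the wave minus $c$ times its momentum. It is positive if $P(c,k)<0$, so (L) implies (D) by Lemma~\ref{l:poly}.

Assume (L). As $M>0$, the set of $c$ with $P(c,k)<0$ is an interval. A partition of unity gives a continuous choice $c(k)$ on the unit sphere $S^2$. Since
\begin{equation}\label{even}
P(-\lambda,-k)=P(\lambda,k),
\end{equation}
we may replace $c(k)$ by its odd part. The odd function $c(k)-v_X\cdot k$ vanishes somewhere, and there $P(v_X\cdot k,k)<0$. If $X$ is nonresonant, the signature of $P(v_X\cdot k,k)$ is constant on $S^2$, so $X$ is subsonic. The converse implication is trivial.

Finally, let $N\le3$ and assume (D). For $k\in S^2$ let $\lambda_1(k)\le\dots\le\lambda_{2N}(k)$ be the roots, and let $\varepsilon_j$ be the sign of $\partial_\lambda P$ on $\ker P(\lambda_j,k)$. The roots are continuous in $k$. A limit of unit null vectors is a unit null vector, so the signs are locally constant, and hence constant. By \eqref{even},
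\[
\lambda_{2N+1-j}(k)=-\lambda_j(-k),\qquad \varepsilon_{2N+1-j}=-\varepsilon_j .
\]
The number of negative eigenvalues of $P(\lambda,k)$ is zero for large $|\lambda|$. As $\lambda$ increases, it goes up at a root of sign $-$ and down at a root of sign $+$, in each case by the multiplicity. So no initial segment of $(\varepsilon_j)$ has more signs $+$ than $-$, and (L) holds if $\varepsilon_1=\dots=\varepsilon_N=-$. The only other possibilities are
\[
(-,+,-,+),\qquad(-,-,+,-,+,+),\qquad(-,+,-,+,-,+).
\]

Suppose that one of these occurs, and let $j$ be the first index with $\varepsilon_j=+$. Its two neighbors have sign $-$, so $\lambda_j(k)$ is simple for every $k$. Since $S^2$ is simply connected, there is a continuous unit vector $r(k)\in\ker P(\lambda_j(k),k)$. By \eqref{even}, $r(-k)$ is a null vector for the larger root $\lambda_{2N+1-j}(k)$. If $r(k)$ and $r(-k)$ were parallel, the convex quadratic $\lambda\mapsto r(k)\cdot P(\lambda,k)r(k)$ would vanish at both roots. It would then be decreasing at $\lambda_j(k)$, contrary to $\varepsilon_j=+$.

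Hence $r(k)+r(-k)$ and $r(k)-r(-k)$ are nonzero orthogonal vectors of $\R^N\subset\R^3$. Normalize them and add their cross product. This gives a continuous map $O:S^2\to SO(3)$ with $O(-k)=O(k)\,{\rm diag}(1,-1,-1)$. Lift it to a map $u$ into the unit quaternions. Then $u(-k)=\pm u(k)\mathbf i$ with a fixed sign. Applying this twice gives $u(k)=-u(k)$, which is impossible.
\end{proof}

\section{Symmetrization of the equations}\label{s:sym}
\begin{proposition}\label{p:sym}
Let $\mathcal K$ be a compact set of stable states. There are a neighborhood $\mathcal O$ of $\mathcal K$, a number $\sigma>0$, and a smooth positive definite matrix $S$ on $\mathcal O\times S^2$ such that $S\sA(k)$ is symmetric.
\end{proposition}

\begin{proof}
For fixed $\wp$, the inequality in Lemma~\ref{l:poly} is an open condition on the state and on $k$. Nonresonance is open as well. So $\mathcal K$ has a neighborhood $\mathcal O$ whose closure is a compact set of stable states. Gluing the matrices $J\wp(\sA_0)$ by a partition of unity, we obtain a smooth $S_0>0$ on $\mathcal O\times S^2$ with $S_0\sA_0$ symmetric. Since $M>0$, we can fix $\sigma$ so large that $P(\pm\sigma,k)>0$ on $\mathcal O\times S^2$.

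We now complete $E_0(k)$ by smooth families of eigenvectors. Let $y$ range over the plane of spatial covectors with $y\cdot k=0$.

\emph{Normal constituents.} Put $\lambda=v_X\cdot k$, $\xi=k-\lambda\tau$, and $\pi=y-(v_X\cdot y)\tau$, so that $\xi,\pi\in n_X^\perp$. The vector
\begin{equation}\label{lift}
\dot\mu^Y=\phi_Y\xi+\delta^Y_X\pi,\qquad\dot\psi=0
\end{equation}
satisfies the last two lines of \eqref{eig}. It satisfies the first if
\begin{equation}\label{syl}
A(\xi)\phi+G(\xi,\pi)e_X=0 .
\end{equation}
If $X$ is nonresonant, this determines $\phi$ as a linear function of $y$, smooth on $\mathcal O\times S^2$.

If $X$ is unentrained, we note that $\xi$ is spacelike and take
\[
\phi=-\frac{\langle\pi,\xi\rangle}{\langle\xi,\xi\rangle}e_X,\qquad
\varpi=\pi-\frac{\langle\pi,\xi\rangle}{\langle\xi,\xi\rangle}\xi .
\]
The left-hand side of \eqref{syl} is then $G(\xi,\varpi)e_X$. Here $K_{XY}=0$ for $Y\ne X$, so $n_X\cdot\varpi=0$ gives $z(\varpi)_X=0$. Therefore $e_X\odot z(\varpi)$ has nonzero entries only in variables on which $\Psi$ does not depend. Also $\langle\xi,\varpi\rangle=0$. Both terms in \eqref{hess} vanish, and \eqref{syl} holds. In either case we obtain a plane of eigenvectors for the eigenvalue $v_X\cdot k$.

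\emph{Superfluid constituents.} Put $\lambda=\pm\sigma$, $\xi=k-\lambda\tau$, and $\pi=y$. Since $A(\xi)>0$, we can solve \eqref{syl}. Define $\dot\mu$ by \eqref{lift}, and put $\dot\psi^Y=\mp\delta^Y_X\,k\times y$. Then \eqref{eig} holds, which gives two planes of eigenvectors. In addition, $\dot\mu=0$, $\dot\psi^Y=\delta_X^Yk$ spans a line of eigenvectors for $\lambda=0$.

Call all these planes and lines $V_\nu$. Modulo $E_0(k)$, a vector is determined by the $\dot\psi^X$ and by the components of the $\dot p^X$ orthogonal to $k$. In these coordinates the $V_\nu$ become $\{y\}$ for a normal constituent, and $\{(y,\mp k\times y)\}$ and $\R(0,k)$ for a superfluid. Hence the whole space is the direct sum
\[
E_0(k)\oplus\bigoplus_\nu V_\nu ,
\]
and the projections are smooth on $\mathcal O\times S^2$, whether or not the eigenvalues coincide. For $\dot U=W_0+\sum W_\nu$ define
\[
\dot U\cdot S\dot U=W_0\cdot S_0W_0+\sum_\nu|W_\nu|^2 .
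\]
The summands are $S$-orthogonal and invariant, and $\sA(k)$ is a real scalar on each $V_\nu$. So $S\sA(k)$ is symmetric.
\end{proof}

\section{Construction of the solution}\label{s:const}
\subsection{Existence and uniqueness}
We use the following standard result; see M.~E.~Taylor~\cite[Chapter~5]{Taylor} and G.~M\'etivier~\cite[Chapter~7]{Met}.

\begin{theorem}\label{t:std}
Consider $\partial_tV+\sum\mathscr B^j(t,x,V)\partial_jV=F(t,x,V)$ on $\T^3$, with coefficients that are smooth for $V$ in an open set. Suppose that there is a smooth matrix $S(t,x,V,k)>0$, $k\in S^2$, such that $S\sum\mathscr B^jk_j$ is symmetric.
\begin{itemize}
\item[\rm(i)] For $s>5/2$ and $H^s$ data with values in a compact part of the open set, there is a unique solution in $C([0,T];H^s)\cap C^1([0,T];H^{s-1})$. The time $T$ and the norm of the solution are controlled by the compact set and the norm of the data. Higher regularity persists on $[0,T]$.
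\item[\rm(ii)] If $V$ is Lipschitz continuous with values in such a compact set, then every $W\in C^1$ satisfies
\[
\|W(t)\|_{L^2}\le C\|W(0)\|_{L^2}
+C\int_0^t\Bigl\|\partial_tW+\sum\mathscr B^j(t',x,V)\partial_jW\Bigr\|_{L^2}{\rm d}t' .
\]
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:wp}]
In wave coordinates, where $H^\alpha:=\Box_gx^\alpha=0$, equation \eqref{einstein} takes the reduced form
\begin{equation}\label{red}
g^{\alpha\beta}\partial_\alpha\partial_\beta g_{\gamma\delta}=\mathcal N_{\gamma\delta}(g,\partial g,\mu).
\end{equation}
The condition $H^\alpha=0$ at $t=0$ determines $\partial_tg_{0\alpha}$ in $H^s$. For metrics near the initial one, \eqref{red} is equivalent to a first order symmetric hyperbolic system for $(g,\partial g)$; see~\cite{FM}. No derivative of $\mu$ occurs in that system, and $(g,\partial g)$ enters \eqref{sys} without being differentiated. Hence the principal symbol of the joint system for $V=(g,\partial g,\mu,\psi)$ is block diagonal. By Proposition~\ref{p:sym} it has a smooth symmetrizer.

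Theorem~\ref{t:std}(i), applied with $\psi|_{t=0}=0$, gives a solution with the stated bounds and regularity. By \eqref{con2} and Section~\ref{s:disp}, we have $\psi=0$ and \eqref{fluid} holds. In particular $\nabla^\alpha T_{\alpha\beta}=0$. The contracted Bianchi identity then gives a linear homogeneous wave system for $H^\alpha$, and \eqref{con1} implies that its Cauchy data vanish; see~\cite{CB}. Thus $H^\alpha=0$, and \eqref{einstein} holds.

Every solution in wave coordinates solves the joint system with $\psi=0$ and the same initial values. Uniqueness and the Lipschitz estimate follow by applying Theorem~\ref{t:std}(ii) and Gronwall's inequality to the difference of two solutions.
\end{proof}

\subsection{Causality}
The speed $\sigma$ is an artifact of the proof and carries no signal. The next proposition shows that under Landau's criterion nothing travels faster than light, provided that $A$ is positive on all timelike covectors.

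\begin{proposition}
Let $g$ be smooth. Let $\mu$ and $\tilde\mu$ be $C^1$ solutions of \eqref{fluid} near a point of a smooth spacelike hypersurface, and suppose that they agree on its past side. Assume that the state at this point is stable, satisfies {\rm(L)}, and has $A(\tau')>0$ for the conormal $\tau'$. Then $\mu=\tilde\mu$ near the point.
\end{proposition}

\begin{proof}
Let $c(k)$ be the odd function of Section~\ref{s:stab}. The matrix $A$ is negative on the covectors $k-c(k)\tau$, so none of them is parallel to $\tau'$. They define an odd map from $S^2$ into the nonzero vectors of $\R^4/\R\tau'$. Such a map has odd degree and therefore meets every line. So every plane containing $\tau'$ contains a covector on which $A$ is negative, which is (L) with $\tau'$ in place of $\tau$. Resonance does not involve $\tau$. Hence the state is also stable with respect to $\tau'$.

Choose coordinates centered at the point in which the past side is $\{t\le|x|^2\}$. For small $t$, the difference $W=(\mu-\tilde\mu,0)$ is supported in $|x|^2\le t$, and it satisfies $|\partial_tW+\sum\sA^j(g,\mu)\partial_jW|\le C|W|$. Outside a small ball, cut off $(g,\mu)$ to its value at the point, and extend periodically. Proposition~\ref{p:sym}, Theorem~\ref{t:std}(ii), and Gronwall's inequality give $W=0$ for small $t$.
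\end{proof}

\section{Sharpness of the conditions}\label{s:sharp}
\subsection{Nonexistence at a defective state}
\begin{proof}[Proof of Theorem~\ref{t:ill}]
Take $\sigma=0$ and discard $\psi$, so that \eqref{sys} is a system for $\mu$ alone. Let $\bar\sA=\sA(k)$ at the given state. Choose $k$ and a unit vector $W\in E_1(k)\otimes\mathbf C$ such that $|{\rm e}^{-{\rm i}t\bar\sA}W|\to\infty$ as $t\to+\infty$. For $j\ge1$ let $Z_j$ solve
\[
Z_j'+{\rm i}\bar\sA\tp Z_j=0,\qquad
Z_j(j)={\rm e}^{-{\rm i}j\bar\sA}W/|{\rm e}^{-{\rm i}j\bar\sA}W| .
\]
The Hermitian product of ${\rm e}^{-{\rm i}t\bar\sA}W$ and $Z_j(t)$ is independent of $t$. Hence
\begin{equation}\label{grow}
|W\cdot\overline{Z_j(0)}|\to\infty\quad\text{as }j\to\infty .
\end{equation}
Put $\omega_j=\max_{[0,j]}|Z_j|\geq1$ and $\kappa_j=(j\omega_j)^2$. Fix a real smooth function $\chi$, supported in the unit ball, with $\|\chi\|_{L^2}=1$. Define
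\begin{gather*}
\chi_j(x)=\kappa_j^{3/4}\chi\bigl(\kappa_j^{1/2}(x-x_0)\bigr){\rm e}^{{\rm i}\kappa_jk\cdot(x-x_0)},\qquad
\varphi_j(t,x)=\chi_j(x)Z_j(\kappa_jt),\\
\ell_j(\mu_{(0)})=\bigl(\langle D\rangle^s\mu_{(0)},\varphi_j(0)\bigr)_{L^2}.
\end{gather*}
These functionals depend only on $k$, $x_0$, $s$, and the given state.

We first show that $\ell_j(\mu_{(0)})$ is bounded in $j$ whenever a pair $(g,\mu)$ as in the theorem exists. By \eqref{sys}, such a pair is Lipschitz continuous in $(t,x)$. By the Moser estimates and the Kato--Ponce commutator estimate~\cite{KP}, $V=\langle D\rangle^s\mu$ satisfies
\[
\partial_tV+\sum_l\partial_l(\sA^lV)=R,\qquad V,R\in L^\infty(0,T;L^2).
\]
Let $j$ be so large that $t_j:=j/\kappa_j<T$. For $t\le t_j\le\kappa_j^{-1/2}$, on the support of $\chi_j$, the matrices $\sA^l$ differ from their values at $(0,x_0)$ by $O(\kappa_j^{-1/2})$. The equation for $Z_j$ then gives
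\[
\Bigl\|\partial_t\varphi_j+\sum_l(\sA^l)\tp\partial_l\varphi_j\Bigr\|_{L^2}\le C\kappa_j^{1/2}\omega_j .
\]
Integrating $\frac{\rm d}{{\rm d}t}(V,\varphi_j)_{L^2}$ over $[0,t_j]$, we obtain
\[
|\ell_j(\mu_{(0)})|\le C|Z_j(j)|+Ct_j\kappa_j^{1/2}\omega_j=2C .
\]

We next show that the $\ell_j$ are not uniformly bounded on the Banach space $\mathcal D-\bar\mu$. For each superfluid $X$, the component $p^X$ of $W$ has the form $a_Xk$. In the function $\chi_jW$, replace $a_Xk\chi_j$ by $a_X({\rm i}\kappa_j)^{-1}\nabla\chi_j$. The resulting function $W_j$ satisfies \eqref{con2}, and $\|W_j-\chi_jW\|_{L^2}=O(\kappa_j^{-1/2})$. So $\langle D\rangle^{-s}W_j$ is bounded in $H^s$, and
\[
\ell_j(\langle D\rangle^{-s}W_j)=W\cdot\overline{Z_j(0)}+O(1).
\]
On constants, $\ell_j$ has norm $O(\kappa_j^{-3/4}\omega_j)=O(1)$. We may therefore subtract from $\langle D\rangle^{-s}W_j$ its value at $x_0$, which is bounded, and take the real or imaginary part. By \eqref{grow}, this proves the claim.

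By the Banach--Steinhaus theorem, $\sup_j|\ell_j(\mu_{(0)})|=\infty$ on a dense $G_\delta$ subset of $\mathcal D$. No such $\mu_{(0)}$ admits a solution.
\end{proof}

\subsection{Changing the equation of state}
\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Adding $q(m-\bar m)$ leaves $K$ and the currents at the state unchanged, and adds an arbitrary symmetric bilinear form to $\Psi''$ in \eqref{hess}. The state remains admissible if $q$ is small.

Let $\xi\neq0$ be real with $\det A(\xi)=0$. Then $z(\xi)\ne0$. Otherwise $\xi$ would annihilate the currents and be spacelike, and $A(\xi)=-\langle\xi,\xi\rangle K$ would be invertible. So the map $\phi\mapsto\phi\odot z(\xi)$ has a left inverse $L$, which can be chosen uniformly bounded for nearby covectors. For a symmetric $N\times N$ matrix $E$, the form
\begin{equation}\label{qE}
q_E(\dot m)=\tfrac12L\dot m\cdot EL\dot m
\end{equation}
changes $A(\xi)$ into $A(\xi)+E$.

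Suppose first that (D) fails. If there is a non-real root, Lemma~\ref{l:def}(i) applies with $q=0$. Otherwise there are a real $\xi=k-\lambda_0\tau$ and a unit vector $r\in\ker A(\xi)$ with $r\cdot\partial_\lambda P(\lambda_0,k)r=0$. Use \eqref{qE} with $E=\epsilon(I-rr\tp)$. For all but finitely many $\epsilon$, the kernel of $A(\xi)+E$ is $\R r$. Since $L(r\odot z(\xi))=r$ and $Er=0$, the function $r\cdot P(\lambda,k)r$ changes only by $O((\lambda-\lambda_0)^2)$. Lemma~\ref{l:def}(ii) applies.

Suppose next that $X$ is normal and that $A(\xi)r=0$, with $0\ne\xi\in n_X^\perp$ and $|r|=1$. Move $\xi$ slightly within $n_X^\perp$, and $r$ slightly on the unit sphere. Then $A(\xi)r$ is small, and \eqref{qE} with a small $E$ restores $A(\xi)r=0$. We may thus assume that $(\xi,r)$ lies in any prescribed open dense set. Let $\Pi$ be the span of the momenta. It contains the timelike covector dual to $n_X$.

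If $\Pi\ne\R^4$, then $n_X^\perp\not\subset\Pi$. So we may assume $\xi\notin\Pi$ and $(Kr)_X\ne0$. Let $\pi$ be the component of $\xi$ orthogonal to $\Pi$. It is spacelike, $z(\pi)=0$, and $\pi\in n_X^\perp$. By \eqref{hess},
\begin{equation}\label{coup}
r\cdot G(\xi,\pi)e_X=-\langle\pi,\pi\rangle(Kr)_X\neq0 ,
\end{equation}
and Lemma~\ref{l:def}(iii) applies.

If $\Pi=\R^4$, the map $z$ is injective, and we may assume that $z(\xi)$ is not parallel to $e_X$. Choose $\pi\in n_X^\perp$ not parallel to $\xi$. The quadratic form of every matrix in $\mathcal Z=\{\phi\odot z(\xi)\}$ vanishes on the hyperplane orthogonal to $z(\xi)$, whereas that of $e_X\odot z(\pi)$ does not. Hence $e_X\odot z(\pi)\notin\mathcal Z$. So there is a symmetric bilinear form that vanishes on $\mathcal Z\times\mathcal Z$ but not on the pair $(r\odot z(\xi),e_X\odot z(\pi))$. Adding a suitable small multiple of it to $\Psi''$ leaves $A(\xi)$ unchanged and makes $r\cdot G(\xi,\pi)e_X\neq0$. Again Lemma~\ref{l:def}(iii) applies.
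\end{proof}

\section{Two constituents}\label{s:two}
Let $N=2$. We use an inertial frame in which both momenta are combinations of ${\rm d}t$ and ${\rm d}x^1$, for instance a suitably oriented rest frame of one constituent. We assume that the state is admissible in this frame. Let $w_X$ be the velocity of $X$ along the $x^1$ axis, and put $Q(\lambda)=A({\rm d}x^1-\lambda\,{\rm d}t)$. By \eqref{hess}, for $k'\in\R^2$,
\begin{equation}\label{split}
P(\lambda,(1,k'))=Q(\lambda)-|k'|^2K,\qquad P(\lambda,(0,k'))=\lambda^2M-|k'|^2K .
\end{equation}
If $K$ is not positive, the second formula gives an imaginary root, and the state is defective. So let $K>0$, and let $\eta(\lambda)$ be the larger eigenvalue of $K^{-1}Q(\lambda)$. It tends to $+\infty$ as $|\lambda|\to\infty$.

\subsection{Explicit thresholds}
\begin{theorem}\label{t:two}
Landau's criterion holds if and only if $\min\eta<0$. The constituent $X$ is subsonic if and only if $\eta(w_X)<0$. The state is defective in each of the following cases.
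\begin{itemize}
\item[\rm(i)] $\min\eta=\eta(c)\ge0$, and $Q(c)$ is not a multiple of $K$.
\item[\rm(ii)] $X$ is normal, $\eta(w_X)>0$, and $(Q(w_X)K^{-1})_{XY}\ne0$, where $Y\ne X$.
\end{itemize}
\end{theorem}

\begin{proof}
The two equivalences follow from $P(ck_1,k)=k_1^2Q(c)-|k'|^2K$ for $k=(k_1,k')$.

In case (i), $\eta(c)$ is a simple eigenvalue, with eigenvector $r$ say. So $\eta$ is differentiable at its minimum, and $r\cdot Q'(c)r=\eta'(c)\,r\cdot Kr=0$. Lemma~\ref{l:def}(ii) applies with $k=(1,\sqrt{\eta(c)},0)$.

In case (ii), let $k=(1,\sqrt{\eta(w_X)},0)$ and $\xi=k-w_X\tau\in n_X^\perp$, and take a nonzero $r\in\ker A(\xi)$. Then $Kr$ is an eigenvector of $Q(w_X)K^{-1}$. By hypothesis $e_Y$ is not an eigenvector, so $(Kr)_X\ne0$. With $\pi=\sqrt{\eta(w_X)}\,{\rm d}x^2$ we obtain \eqref{coup}, and Lemma~\ref{l:def}(iii) applies.
\end{proof}

\begin{remark}
Consider $\Psi=\Psi_1(m^{11})+\Psi_2(m^{22})+\epsilon m^{12}$, where the two separate fluids have sound speeds $c_X\in(0,1)$. This implies $\Psi_X''>0$. For $\epsilon=0$ the matrix $Q(\lambda)$ is diagonal. Its entry $Q_{XX}(\lambda)$ is negative exactly when the velocity $\lambda$ is subsonic relative to $X$. So Landau's criterion is \eqref{cstar}, and the first constituent is subsonic if and only if $w<c_2$.

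Fix a state with $c_2<w<c_*$ and let the first constituent be normal. For small $\epsilon\ne0$ we still have $\min\eta<0<\eta(w_1)$, so there is no two-stream instability. With $z=z({\rm d}x^1-w_1{\rm d}t)$, formula \eqref{hess} gives
\[
(Q(w_1)K^{-1})_{12}=4\Psi_1''z_1^2\,(K^{-1})_{12}.
\]
Here $K_{12}=-\epsilon$ and $K_{11}z_1=\epsilon z_2$. Also $z\ne0$, because the two momenta are independent. Hence the entry is nonzero, and Theorem~\ref{t:ill} applies for every small $\epsilon\neq0$.
\end{remark}

\subsection{A Hadamard instability}
The plane waves behind Theorem~\ref{t:two}(ii) grow only linearly when $\min\eta<0$. One might hope to repair the problem by allowing a loss of derivatives. The following result shows that an arbitrarily weak magnetic field rules this out for the linearized equations.

\begin{proposition}
Assume the hypotheses of Theorem~\ref{t:two}{\rm(ii)} with $X=1$ and $w_1=0$. Let $k$ be the unit vector along $(1,\sqrt{\eta(0)},0)$. On Minkowski space, let the only source in \eqref{fluid} be the Lorentz force $f^1=\beta\,\vec n_1\times k$, where $\vec n_1$ is the spatial part of $n_1$ and $\beta\ne0$. Then, for all large $\kappa$, the equations linearized at the constant state have a nonzero solution proportional to ${\rm e}^{{\rm i}(\kappa k\cdot x-\lambda t)}$ with ${\rm Im}\,\lambda\ge c\kappa^{1/3}$, where $c>0$ is independent of $\kappa$.
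\end{proposition}

\begin{proof}
Let $(\pi_1,\pi_2,k)$ be a positively oriented orthonormal basis with $\pi_2={\rm d}x^3$. Put $\lambda=\kappa\zeta$ and $\xi=k-\zeta\tau$, and look for amplitudes
\[
\dot\mu^Y=\phi_Y\xi+\delta_1^Y(a_1\pi_1+a_2\pi_2).
\]
Then ${\rm d}\dot\mu^2=0$, so the momentum equation of the second constituent holds. By \eqref{hess}, $G(\xi,\pi_2)=G(\pi_1,\pi_2)=0$ and $A(\pi_2)=-K$. The continuity equations become $A(\xi)\phi+a_1\gamma=0$, where $\gamma=G(\xi,\pi_1)e_1$. For small $\zeta\ne0$ this determines $\phi$, and the perturbed current satisfies
\[
\dot n_1\cdot\pi_1=-H(\zeta)a_1,\qquad\dot n_1\cdot\pi_2=K_{11}a_2,\qquad
H(\zeta):=A(\pi_1)_{11}-\gamma\cdot A(\xi)^{-1}\gamma .
\]
The momentum equation of the first constituent reduces to
\[
-{\rm i}\lambda n_1^0a_1=\beta K_{11}a_2,\qquad -{\rm i}\lambda n_1^0a_2=\beta H(\zeta)a_1 .
\]
There is a nonzero solution if
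\begin{equation}\label{disp}
\zeta^2/H(\zeta)=-\beta^2K_{11}(n_1^0\kappa)^{-2}.
\end{equation}

At $\zeta=0$ the matrix $A(k)$ has rank one, so its adjugate is a nonzero multiple of $rr\tp$, where $r$ spans its kernel. The linear form $\pi\mapsto r\cdot G(k,\pi)e_1$ on spatial covectors is nonzero by \eqref{coup}, and it vanishes on $k$ and $\pi_2$. Hence $r\cdot\gamma\ne0$ at $\zeta=0$, and $H$ has a pole there.

The left-hand side of \eqref{disp} thus has a zero of some order $l\ge3$ at $\zeta=0$. For large $\kappa$, equation \eqref{disp} has $l$ roots $\zeta=\kappa^{-2/l}(\omega+o(1))$, where $\omega$ runs through the $l$-th roots of a nonzero constant. Since $l\ge3$, one of these has ${\rm Im}\,\omega>0$. For that root, ${\rm Im}\,\lambda\ge c\kappa^{1-2/l}\ge c\kappa^{1/3}$.
\end{proof}

\end{document}
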